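# Detecting Communities at the Kesten–Stigum Threshold in Networks with Dependent Edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how strong a community signal must be for it to be recovered from one sparse network whose edges are dependent along an unknown latent order. We work in the composite graphon model of Wu, Olhede and Wolfe, and assume that the dependence is short range and, to first order, blind to the node labels. We show (i) that one semidefinite program, which knows neither the order nor the law of the dependence, recovers the signal at any fixed distance above the Kesten–Stigum threshold of the independent model once the mean degree exceeds a constant; (ii) that the same program succeeds below that threshold when the dependence is visible in the codegrees; and (iii) that spectral clustering can miss the threshold by an arbitrarily large factor, and that blindness to the labels cannot be dispensed with. For two communities (i) is optimal, so at large degree independent edges are the least favourable case.

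MSC subject classifications: 62H30, 05C80, 60B20, 90C22.

## 1 Introduction

Community detection has an exact theory when edges are independent. With two equal communities and connection probabilities $a/n$ and $b/n$, a partition correlated with the truth can be found if and only if $\lambda^2=(a-b)^2/\{2(a+b)\}$ exceeds one. This Kesten–Stigum threshold was predicted in [8] and proved in [15, 19, 20]; see [2, 6] for general block models. The proofs compare the graph with a branching process and use independence throughout.

Edges of observed networks tend to arrive in correlated groups. Wu, Olhede and Wolfe [25] modelled this by letting the edge variables form a time series along an unobserved order, and asked when block model methods remain valid. They proved that least squares and spectral clustering stay consistent. Their bounds deteriorate as the dependence parameter $\chi$ approaches one, and their clustering theorem needs degrees of nearly linear order. Such bounds suggest that dependence shrinks the effective sample size and so raises the detection threshold. We show that the threshold does not rise, although attaining it takes a new estimator.

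We make three contributions.

First, we give a polynomial-time estimator that succeeds whenever $\lambda\ge1+\eta$, for any fixed $\eta>0$. The guarantee is uniform over all latent orders and all short-range, label-blind dependence. It holds for general composite graphons, and for every mean degree $d$ from a large constant up to a small multiple of $n$. For two communities it identifies the minimax threshold of the whole class, in the large degree limit, as $\lambda=1$. This value does not involve $\chi$.

Second, the estimator adapts to the dependence. It needs only $\lambda\ge\kappa+\eta$, where $\kappa\le1$ is the normalized trace of the square root of the codegree covariance. For the row-by-row order studied in [25], $\kappa$ tends to $2/3$ as $\chi\to1$.

Third, we show why the estimator and the assumption are needed. There are models in our class for which spectral clustering fails at arbitrarily large $\lambda$. If the dependence may use the labels, then every method can fail at arbitrarily large $\lambda$.

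The closest earlier result is that of Montanari and Sen [18], who showed, following [12], that a semidefinite program reaches the threshold at large degree when edges are independent. We borrow their Lindeberg comparison and their way of perturbing a feasible point. Robust versions of the threshold theorem [5, 9, 16] allow a small fraction of corrupted edges, whereas here most edges may belong to dependent groups. A monotone adversary who sees the labels does raise the threshold [17]. In hypergraph block models [11] the groups are observed. Yuan and Qu [26] give convergence rates under within-community correlation. For dense matrices with correlated noise, spectral transitions are known when the noise is isotropic or has a specified structure [4, 13, 27]. We know of no earlier sharp threshold under unknown edge dependence. Our proofs also use the intrinsic freeness theorem of [3], Lehner's bound [14], and free Wick products [7].

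Sections 2 and 3 set out the model and the dependence assumptions. Section 4 defines the estimator, and Section 5 states and proves the main theorem. Section 6 contains examples and Section 7 a discussion. Auxiliary results are proved in the supplementary material.

## 2 Notation and the Composite Graphon Model

Let $N=n(n-1)/2$. For a matrix $Q$, we write $\|Q\|$, $\|Q\|_F$ and $\|Q\|_{S_p}$ for the operator, Frobenius and Schatten norms. We write $\|Q\|_1$ and $\|Q\|_{\max}$ for the sum and the maximum of the absolute entries. Put $\langle Q,Q'\rangle=\operatorname{tr}(Q^TQ')$ and
$$\|Q\|_\square=\max_{u,v\in[-1,1]^n}u^TQv,\qquad \mathcal P=\{P\succeq0:\ P_{ii}=1\text{ for all }i\}.$$
Grothendieck's inequality states that, for vectors $a_i,b_j$ in a Hilbert space,
$$\Big|\sum_{i,j}Q_{ij}\langle a_i,b_j\rangle\Big|\le2\|Q\|_\square\max_i\|a_i\|\max_j\|b_j\|.\tag{2.1}$$
In particular $|\langle Q,P\rangle|\le2\|Q\|_\square$ for $P\in\mathcal P$.

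**Definition 2.1** (Sparse composite graphon model). Let $\xi_1,\dots,\xi_n$ be i.i.d. uniform on $[0,1]$ and let $\rho=d/n$. Let $w$ be a symmetric function on $[0,1]^2$ with $|w|\le L$ and $\int w(\cdot,y)\,dy=0$. The adjacency matrix $A$ satisfies
$$\mathbb P(A_{ij}=1\mid\xi)=\theta_{ij}=\rho\{1+d^{-1/2}w(\xi_i,\xi_j)\},\qquad i\ne j.$$
A fixed, unknown bijection $\omega$ from pairs to $\{1,\dots,N\}$ gives the ordered edge variables $B_s=A_{\omega^{-1}(s)}$, with means $\theta_s$.

Let $\lambda$ be the largest eigenvalue of the integral operator with kernel $w$. The Kesten–Stigum condition is $\lambda>1$. The signal is the matrix $S$ with $S_{ij}=w(\xi_i,\xi_j)$ for $i\ne j$ and zero diagonal. The *two-block model* has $S_{ij}=\lambda x_ix_j$, where $x_i=\operatorname{sign}(\xi_i-1/2)$. It corresponds to $a,b=d\pm\lambda\sqrt d$.

Throughout, $d$ is known and $d_0\le d\le n/d_0$. The symbol $o(1)$ denotes a quantity tending to zero as $d_0\to\infty$, uniformly in $n$, $d$ and the model, with all other parameters fixed. Constants $C$ never depend on $n$, $d$ or $\omega$.

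## 3 A Dependence Measure and the Codegree Index

As in [25], we measure dependence in the manner of Wu [24]. Let $(\zeta_s)_{s\in\mathbb Z}$ be independent innovations, independent of $\xi$. A variable $V_s$ is *causal* if it is a function of $\xi$ and $(\zeta_t)_{t\le s}$. Write
$$\mathbb E_kV_s=\mathbb E[V_s\mid\xi,\zeta_{s-k+1},\dots,\zeta_s].$$
Fix $K>0$ and $\chi\in(0,1)$.

**(A) Short range.** Each $B_s$ is causal, and $\mathbb E[\,|B_s-\mathbb E_kB_s|\mid\xi]\le K\rho\chi^k$ for all $k\ge0$.

**(B) Label blindness.** There are causal variables $B^0_s\in\{0,1\}$ that do not depend on $\xi$, have mean $\rho$ and satisfy (A), such that $\mathbb P(B_s\ne B_s^0\mid\xi)\le K\rho/\sqrt d$.

The labels change each edge probability by $O(\rho/\sqrt d)$. Condition (B) asks that they perturb the generating mechanism by no more than this order.

**Example 3.1** (Markov chains). Let $0\le\chi_s\le\chi$, with $\chi_1=0$, and
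$$\mathbb P(B_s=1\mid B_1,\dots,B_{s-1},\xi)=\theta_s+\chi_s(B_{s-1}-\theta_{s-1}).$$
For $w=0$ and $\chi_s=\chi$ ($s\ge2$), this is the homogeneous chain of [25], with $\chi=p_1-p_0$. To generate it, copy $B_{s-1}$ with probability $\chi_s$. Otherwise set $B_s=\mathbf 1\{U_s\le(\theta_s-\chi_s\theta_{s-1})/(1-\chi_s)\}$, with a fresh uniform $U_s$. Replacing this cutoff by $\rho$ defines $B^0_s$. The last $k$ steps are all copies with probability at most $\chi^k$, so (A) and (B) hold with $K=\max\{4,2L/(1-\chi)\}$.

**Example 3.2** (Shared latent uniforms). Let $B_s=\mathbf 1\{U_s\le\theta_s\}$, where $U_s$ is uniform and is an arbitrary function of $\zeta_{s-k_0+1},\dots,\zeta_s$. Then (A) and (B) hold with $B_s^0=\mathbf 1\{U_s\le\rho\}$ and $K=\max\{4\chi^{-k_0},L\}$. This covers edges arriving in stars, triangles, cliques or any other pattern of bounded size.

For $s\le t$, the variable $\mathbb E_{t-s}B_t$ is conditionally independent of $B_s$. Hence
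$$|\operatorname{Cov}(B_s,B_t\mid\xi)|\le K\rho\chi^{|s-t|},\tag{3.1}$$
and the same holds for $B^0$. Put $\Lambda=2+K(1+\chi)/(1-\chi)$.

**Definition 3.1** (Codegree index). Let $A^0$ be the adjacency matrix formed by the $B_s^0$, and put
$$W=d^{-1/2}(A^0-\mathbb EA^0),\qquad\Sigma=\mathbb EW^2,\qquad\kappa=n^{-1}\operatorname{tr}\Sigma^{1/2}.$$

For $j\ne k$, the number $d\,\Sigma_{jk}$ is the expected excess of common neighbours of $j$ and $k$ caused by dependence. The diagonal entries of $\Sigma$ are below one, so Jensen's inequality gives
$$\kappa\le1.\tag{3.2}$$

**Lemma 3.1.** (a) Let $V_s$ be causal with $|V_s|\le1$. Suppose that $\mathbb E[|V_s-\mathbb E_kV_s|\mid\xi]\le2K\rho\chi^k$ for all $k\ge0$, and that $\sum_s\mathbb E[|V_s|\mid\xi]\le\epsilon N\rho$. Then the symmetric matrix $V$ with these entries satisfies
$$\mathbb E\big[\|V-\mathbb E[V\mid\xi]\|_\square\mid\xi\big]\le Cn(\epsilon^{1/4}\sqrt d+\log^2d).$$

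(b) In $A$ and in $A^0$, the expected number of edges at nodes of degree above $2d$, given $\xi$, is at most $Cn$.

*Proof.* See Section A. ∎

## 4 A Semidefinite Estimator for the Composite Graphon

The estimator has parameters $R$, $M$ and $\beta_0$. Put $\beta=\beta_0\log d$, $\Theta=(2d)^R$ and $h(y)=\int_0^{|y|}\log(1+\Theta u)\,du$.

Let $G$ be a graph of maximum degree at most $2d$. Consider real weights $z=(z_\gamma)$ on the walks $\gamma$ of $G$ that have length at most $R$ and distinct endpoints. The *load* of an edge is the sum of $|z_\gamma|$ over the walks that use it. Let $\mathcal Z(G)$ be the set of weights for which every load is at most $M/d$. Define
$$Z(z)_{ij}=\sum_{\gamma\text{ from }i\text{ to }j}z_\gamma,\qquad\mathcal H(z)=\sum_\gamma h(z_\gamma),$$
$$\Gamma_G(P)=\frac1n\max_{z\in\mathcal Z(G)}\big\{\langle Z(z),P\rangle-\mathcal H(z)/\beta\big\}.$$

**Algorithm 1.**

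1. Form $Y=d^{-1/2}\{A-\rho(\mathbf 1\mathbf 1^T-I)\}$. Obtain $G$ from $A$ by deleting all edges at nodes of degree above $2d$.
2. Find $\hat P\in\mathcal P$ that maximizes $n^{-1}\langle Y,P\rangle-\Gamma_G(P)$ to within $1/n$.
3. Draw $y\sim\mathcal N(0,\hat P)$ and put $\hat x_i=\operatorname{sign}(y_i)$.

There are at most $2n\Theta$ walks. So $\Gamma_G$ is a convex function evaluated by a convex program of polynomial size, and Step 2 takes polynomial time.

**Lemma 4.1.** Let $G,G'$ have maximum degree at most $2d$, and let $P,P'\in\mathcal P$.

(a) If $z\in\mathcal Z(G)$, then each row of $Z(z)$ has $\ell_1$ norm at most $2M$. Also $\|z\|_1\le Mn$ and $0\le\mathcal H(z)\le Mn\log(1+M\Theta)$.

(b) $|\Gamma_G(P)-\Gamma_{G'}(P)|\le M|G\triangle G'|/(nd)$, where $|G\triangle G'|$ counts the edges in exactly one of the graphs.

(c) If $z_0$ attains $\Gamma_G(P)$, then
$$\Gamma_G(P')\le\Gamma_G(P)+n^{-1}\langle Z(z_0),P'-P\rangle+\tfrac12(M+2)\beta\|P'-P\|_{\max}^2.$$

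*Proof.* For (a), group the walks by their first edge and use $h(y)\le|y|\log(1+\Theta|y|)$.

For (b), set to zero the weights of all walks that use an edge absent from the other graph. This removes absolute weight at most $M|G\triangle G'|/d$ and does not increase $\mathcal H$.

For (c), Cauchy–Schwarz shows that on $\mathcal Z(G)$ the second derivative of $\mathcal H$ in a direction $y$ satisfies
$$\sum_\gamma\frac{y_\gamma^2}{|z_\gamma|+1/\Theta}\ge\frac{\|y\|_1^2}{(M+2)n}.$$
By optimality of $z_0$,
$$\langle Z(z),P\rangle-\mathcal H(z)/\beta\le n\Gamma_G(P)-\frac{\|z-z_0\|_1^2}{2\beta(M+2)n}.$$
Add $\langle Z(z),P'-P\rangle\le\langle Z(z_0),P'-P\rangle+\|z-z_0\|_1\|P'-P\|_{\max}$ and maximize over $\|z-z_0\|_1$. ∎

## 5 The Detection Threshold of the Composite Graphon Model

**Theorem 5.1.** For all $K,L,\eta>0$ and $\chi\in(0,1)$ there are positive constants $R,M,\beta_0,d_0,c,C$ with the following property. Suppose that $d_0\le d\le n/d_0$, that (A) and (B) hold, and that $\lambda\ge\kappa+\eta$. Then
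$$\mathbb E\,\frac{\langle S,\hat P\rangle}{n^2}\ge\frac c{\log d},\qquad\mathbb P\Big(\frac{\langle S,\hat P\rangle}{n^2}\ge\frac c{\log d}\Big)\ge1-\frac{Cd\log^2d}n.$$
By (3.2), this applies to every latent order and every such dependence whenever $\lambda\ge1+\eta$.

**Corollary 5.1** (Minimax threshold). Consider the two-block models that satisfy (A) and (B), with $K\ge\max\{4,L\}$.

(i) If $1+\eta\le\lambda\le L$ and $d_0\le d\le n/d_0$, then Algorithm 1 satisfies $\mathbb E(\langle\hat x,x\rangle/n)^2\ge c'/\log d$ in every such model, where $c'>0$ is a constant.

(ii) If $\lambda\le1$ and $d$ is fixed, there is a model in the class in which every estimator has $\mathbb E(\langle\hat x,x\rangle/n)^2\to0$ as $n\to\infty$.

*Proof.* We have $\mathbb E[\hat x\hat x^T\mid\hat P]=\frac2\pi(\arcsin\hat P_{ij})_{ij}\succeq\frac2\pi\hat P$, by Schur's product theorem [21]. Since $x^T\hat Px\ge\langle S,\hat P\rangle/\lambda$, part (i) follows. The class contains the model with independent edges, and for that model (ii) is the theorem of Mossel, Neeman and Sly [19]. ∎

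The proof of Theorem 5.1 rests on two propositions about the label-free graph $A^0$, proved in Sections B and C. Let $G^0$ be obtained from $A^0$ by the deletion in Step 1, and put
$$J_0=\max_{P\in\mathcal P}\{n^{-1}\langle W,P\rangle-\Gamma_{G^0}(P)\}.$$

**Proposition 5.1.** For every $\epsilon>0$ there are $R,M,\beta_0$, depending only on $\epsilon,K,\chi$, such that $\mathbb EJ_0\le2\kappa+\epsilon+o(1)$.

**Proposition 5.2.** Let $r\ge1$ be an integer, let $\nu=\sum_{k=0}^{r-1}(1-k/r)^2$, and let $\epsilon>0$. For $d_0$ large there is a random $n\times n$ matrix $F$, a function of the innovations and of auxiliary randomness independent of $\xi$, whose rows $F_i$ have Euclidean norm at most one, and such that

(a) $\mathbb E(n^{-1}\operatorname{tr}F)^2\ge1/\nu-\epsilon$;

(b) $n^{-1}\mathbb E\langle W,FF^T\rangle\ge2\kappa-\kappa(1+1/r)/\nu-\epsilon$;

(c) $n^{-1}\sum_i\mathbb E\max_{j\ne i}|(FF^T)_{ij}|\le\epsilon$.

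**Proof of Theorem 5.1.** Define
$$J_1=\max_{P\in\mathcal P}\{n^{-2}\langle S,P\rangle+n^{-1}\langle W,P\rangle-\Gamma_{G^0}(P)\}.$$
We show that $J_1$ exceeds $J_0$ by order $1/\log d$, and then compare $J_1$ with the observed program.

*Step 1: constants.* Let $r=\lceil2/\eta\rceil$ and $c_0=\eta/(2r)$. Since $\kappa\le1$ and $\nu\le r$, we have $\{\lambda-\kappa(1+1/r)\}/\nu\ge c_0$. Use Proposition 5.1 to fix $R,M,\beta_0$ with $\mathbb EJ_0\le2\kappa+c_0/4$. Then take $F$ from Proposition 5.2 with $\epsilon=c_0/\{4(L+1+2M)\}$.

Let $P_0$ attain $J_0$, let $z_0$ attain $\Gamma_{G^0}(P_0)$, and put $Z_0=Z(z_0)$. These are functions of the innovations alone. As $\mathcal H\ge0$, we have $n^{-1}\langle W-Z_0,P_0\rangle\le J_0$. The matrix $Z_0$ has zero diagonal, so Lemma 4.1(a) gives $n^{-1}\mathbb E\langle Z_0,FF^T\rangle\le2M\epsilon$. Using $\lambda\le L$, we obtain
$$\mathbb E\big[\lambda(n^{-1}\operatorname{tr}F)^2+n^{-1}\langle W-Z_0,FF^T-P_0\rangle\big]\ge c_0/2.\tag{5.1}$$

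*Step 2: a perturbation of $P_0$.* Let $\phi$ be a normalized eigenfunction of $w$ with eigenvalue $\lambda$. Then $\int\phi=0$ and $|\phi|\le L/\eta$. With independent random signs $\varepsilon_i$, put
$$u_i=\sum_jF_{ij}\phi(\xi_j)+(1-\|F_i\|^2)^{1/2}\varepsilon_i.$$
Let $\mathbb E'$ denote expectation over $\xi$ and $\varepsilon$ only. Then $\mathbb E'u_i^2=1$, $\mathbb E'u_i^4\le C$, and $\mathbb E'u_iu_j=(FF^T)_{ij}$ for $i\ne j$.

Let $T\ge1$ and $0<\tau\le T^{-2}$. Let $\tilde u_i$ be $u_i$ clipped to $[-T,T]$, and set
$$D_i=(1-\tau\tilde u_i^2)^{1/2},\qquad(P_1)_{ij}=\tau\tilde u_i\tilde u_j+D_iD_j(P_0)_{ij}.$$
Then $P_1\in\mathcal P$ and $\|P_1-P_0\|_{\max}\le2\tau T^2$. Write $\Delta=\tau/T+\tau^2T^4$. The fourth moment bound gives
$$\mathbb E'(u_i-\tilde u_i)^2\le C/T^2,\qquad\mathbb E'|D_i-1+\tau u_i^2/2|\le C\Delta,\qquad0\le1-D_i\le\tau T^2.\tag{5.2}$$

By (5.2), $\mathbb E'D_i=1-\tau/2+O(\Delta)$, and $D_i$ has variance at most $\Delta$. Also $P_0$ is a Gram matrix of unit vectors. Hence, off the diagonal, $\mathbb E'(P_1-P_0)-\tau(FF^T-P_0)$ is a sum of a bounded number of matrices $(\langle a_i,b_j\rangle)$ with $\max\|a_i\|\max\|b_j\|\le C\Delta$. By (2.1),
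$$\mathbb E'\langle W-Z_0,P_1-P_0\rangle\ge\tau\langle W-Z_0,FF^T-P_0\rangle-C\Delta\|W-Z_0\|_\square.\tag{5.3}$$
Here $\mathbb E\|W-Z_0\|_\square\le Cn$, by Lemmas 3.1(a) and 4.1(a).

For the signal term, (5.2) shows that
$$(P_1)_{ij}=(P_0)_{ij}+\tau\{u_iu_j-\tfrac12(u_i^2+u_j^2)(P_0)_{ij}\}$$
up to an error of mean absolute value at most $C\Delta$. Since $w$ integrates to zero in each variable, for $i\ne j$ we have
$$\mathbb E'S_{ij}=0,\qquad\mathbb E'S_{ij}u_iu_j=\lambda(F_{ii}F_{jj}+F_{ij}F_{ji}),\qquad\mathbb E'S_{ij}u_i^2=2\lambda F_{ii}F_{ij}.$$
As $\sum_j|F_{ij}|\le\sqrt n$, it follows that
$$n^{-2}\mathbb E'\langle S,P_1\rangle\ge\tau\lambda(n^{-1}\operatorname{tr}F)^2-C(\Delta+\tau n^{-1/2}).\tag{5.4}$$

Evaluate the objective of $J_1$ at $P_1$. Lemma 4.1(c), together with (5.1), (5.3) and (5.4), gives
$$\mathbb E(J_1-J_0)\ge\tau c_0/2-C(\tau/T+\tau n^{-1/2}+\beta\tau^2T^4).$$
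Take $T$ to be a large constant and $\tau$ a small constant multiple of $1/\beta$. For $d_0$ large and some $c_1>0$,
$$\mathbb E(J_1-J_0)\ge c_1/\log d.\tag{5.5}$$

*Step 3: comparison with the observed program.* Note that $\mathbb E[Y\mid\xi]=S/n$. By (2.1) and Lemma 4.1(b), the objective in Algorithm 1 and that of $J_1$ differ on $\mathcal P$ by at most
$$\mathcal E=\frac2n\|Y-S/n-W\|_\square+\frac M{nd}|G\triangle G^0|.$$
Apply Lemma 3.1(a) to $V_s=B_s-B_s^0$, with $\epsilon=K/\sqrt d$. By (B) and Lemma 3.1(b), $\mathbb E[|G\triangle G^0|\mid\xi]\le Cn\sqrt d$. Therefore $\mathbb E[\mathcal E\mid\xi]\le Cd^{-1/8}$.

The objective of $J_1$ at $\hat P$ is at least $J_1-2\mathcal E-1/n$, and at most $n^{-2}\langle S,\hat P\rangle+J_0$. So
$$n^{-2}\langle S,\hat P\rangle\ge J_1-J_0-2\mathcal E-1/n.\tag{5.6}$$
Since $d^{-1/8}=o(1/\log d)$, the bound in expectation follows from (5.5).

*Step 4: concentration.* Resample one innovation $\zeta_t$. By (A), each of $B_s$ and $B_s^0$ changes with probability at most $2K\rho\chi^{s-t}$, and only if $s\ge t$. The number of changes therefore has second moment at most $C\rho\chi^{\max(1-t,0)}$.

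One change alters $G$ or $G^0$ in at most $4d+3$ edges, so it moves $J_0$, $J_1$ and $\mathcal E$ by at most $C/n$. Resampling one $\xi_i$ moves $J_1$ by at most $4L/n$. The Efron–Stein inequality bounds $\operatorname{Var}(J_1-J_0)$ and $\operatorname{Var}(\mathcal E\mid\xi)$ by $Cd/n$. Chebyshev's inequality and (5.6) complete the proof. ∎

**Remark 5.1.** The origin of $\kappa$ is as follows. With $\Phi(X)=\mathbb E[WXW]$, Lehner's formula [14] suggests that $W\preceq X^{-1}+\Phi(X)$ for every fixed $X\succ0$. The trace of the right side is smallest at $X=\Sigma^{-1/2}$, where it equals $2n\kappa$. The difference of the two sides is a matrix-valued analogue of the Bethe Hessian [22].

Although $\Phi$ is unknown, this certificate can be approximated by a weighted sum of short walks in the observed graph. The inner maximization in $\Gamma_G$ therefore finds one that is at least as good. Unpenalized weights could also fit the labels and cancel the signal. The entropy $\mathcal H$ prevents this, at the cost of the factor $\log d$.

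**Remark 5.2.** For bounded $d$, the theorem gives a correlation bounded away from zero, which is weak recovery in the usual sense. For a model with several blocks, write $w=\sum_a\lambda_a\,\phi_a\otimes\phi_a$ and discard the negative eigenvalues. The proof of Corollary 5.1(i) then shows that $\hat x$ is correlated with one of the block contrasts $\phi_a$.

## 6 Examples: Latent Orders, Spectral Clustering and Label-Aware Dependence

### 6.1 An order that lowers the threshold

The order $\omega_1$ of [25] lists the upper triangle of $A$ row by row. It is the order used there to produce heavy-tailed degrees.

**Proposition 6.1.** Consider Example 3.1 with order $\omega_1$ and $\chi_s=\chi$ for $s\ge2$. Then
$$\kappa=\frac1{2\pi}\int_0^1\!\!\int_0^{2\pi}\Big(1-u+\frac{u(1-\chi^2)}{1-2\chi\cos t+\chi^2}\Big)^{1/2}dt\,du+o(1).$$
The integral is strictly less than one, and tends to $2/3$ as $\chi\to1$.

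So for $\chi$ close to one and $d$ large, Algorithm 1 succeeds at any fixed $\lambda^2>4/9$. With independent edges, every method fails for $\lambda^2\le1$.

### 6.2 Failure of spectral clustering

Split the nodes into fixed groups of size $\ell\ge2$, where $\ell$ divides $n$. Draw one uniform $U_{IJ}$ for each unordered pair of groups, allowing $I=J$. Put $A_{ij}=\mathbf 1\{U_{IJ}\le\theta_{ij}\}$ for $i\in I$ and $j\in J$. Listing the pairs that share a uniform consecutively makes this a case of Example 3.2.

**Proposition 6.2.** In the two-block version of this model, $\kappa=\ell^{-1/2}+o(1)$. Suppose that $\log^5n\le d$, $d/n\to0$ and $\lambda<2\ell^{3/2}/(\ell+1)$. Then for each fixed $k$, the $k$th leading unit eigenvector $v_k$ of $Y$ satisfies $\langle v_k,x\rangle^2/n\to0$ in probability.

Thus the same dependence raises the threshold of spectral clustering to about $2\sqrt\ell$ and lowers that of Algorithm 1 to at most $1/\sqrt\ell$.

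### 6.3 Dependence that uses the labels

Keep the groups, but draw four independent uniforms $U_{IJ}^{\pm\pm}$ for each pair of distinct groups. Put $A_{ij}=\mathbf 1\{U_{IJ}^{x_ix_j}\le\theta_{ij}\}$, where the superscript is the ordered pair of labels. Let edges within groups be independent. The marginal probabilities are unchanged, and (A) still holds.

**Proposition 6.3.** In this model, if $\lambda^2<\ell/8$ and $d_0$ is large, then every estimator $\hat x\in\{\pm1\}^n$ has $\mathbb E(\langle\hat x,x\rangle/n)^2=O(n^{-1/2})$.

Hence Theorem 5.1 is false without (B). The three propositions are proved in Section D.

## 7 Discussion

Short-range dependence affects community detection in two quite different ways. If it is aligned with the communities, it acts as a loss of sample size. If it is blind to them, it does not raise the threshold and may lower it. In the second case the failure of a standard algorithm reflects the algorithm and not the data.

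The theorem has limits. The degree must exceed a constant that depends on $\eta$, $K$, $L$ and $\chi$, as in [18] for independent edges, and we do not determine the minimax threshold at small degree. The guaranteed correlation decays as $1/\log d$ when $d$ grows, and we do not know whether this can be avoided. The index $\kappa$ gives a sufficient condition for each model, but is not claimed to be the exact threshold of each model. Finally, $\chi$ is fixed, and the polynomial running time has a large exponent.

# Supplementary Material

## A Proof of Results in Section 3 and an Approximation by Independent Segments

We use two standard facts. First, let $V_b$ be independent centred matrices with $\|V_b\|_1\le a$. Suppose that $\sum_b\operatorname{Var}(u^TV_bv)\le\sigma^2$ for all sign vectors $u,v$. Bernstein's inequality and a union bound over the $4^n$ pairs give
$$\mathbb E\Big\|\sum_bV_b\Big\|_\square\le C(\sigma\sqrt n+an).\tag{A.1}$$
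Second, for $Q,Q'\succeq0$, Lidskii's inequality and $|\sqrt y-\sqrt{y'}|\le|y-y'|^{1/2}$ give
$$|\operatorname{tr}Q^{1/2}-\operatorname{tr}Q'^{1/2}|\le(n\|Q-Q'\|_{S_1})^{1/2}.\tag{A.2}$$
Here $\|\cdot\|_{S_1}\le\min\{\|\cdot\|_1,\sqrt n\|\cdot\|_F\}$.

**Proof of Lemma 3.1.** Condition on $\xi$.

(a) Put $V_s^k=\mathbb E_{k+1}V_s-\mathbb E_kV_s$. These variables are centred and bounded by $2$, and
$$\sum_s\mathbb E(V_s^k)^2\le Cnd\min(\epsilon,\chi^k)\le Cnd\,\epsilon^{1/2}\chi^{k/2}.$$
They are independent as $s$ runs through a residue class modulo $k+1$. Apply (A.1) to each class and sum over classes, using Cauchy–Schwarz. The corresponding matrix $V^k$ satisfies
$$\mathbb E\|V^k\|_\square\le Cn\{\sqrt{(k+1)d}\,\epsilon^{1/4}\chi^{k/4}+k+1\}.$$
Sum over $k<k_1=\lceil\log d/\log(1/\chi)\rceil$. The remainder, with entries $V_s-\mathbb E_{k_1}V_s$, has expected $\|\cdot\|_1$ norm at most $4KN\rho\chi^{k_1}\le Cn$.

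(b) A degree $X$ has mean $\mu\le3d/2$ and, by (3.1), variance at most $\Lambda d$. On the event $X>2d$ we have $X\le8(X-\mu)^2/d$. So $\mathbb E[X\mathbf 1\{X>2d\}]\le8\Lambda$. ∎

Fix an integer $g\ge2$ and put $m=g^2$. Cut $\{1,\dots,N\}$ into consecutive *segments* of length $m$, the last possibly shorter. Call a position *kept* if it is not among the first $g$ of its segment.

For kept $s$, let $B_s'$ be $B_s^0$ evaluated after replacing all innovations that precede its segment by an independent copy, using a new copy for each segment. For other $s$, put $B_s'=0$. Let $A_b$ be the adjacency matrix formed by the $B_s'$ in segment $b$. The $A_b$ are independent, and each has the law of the corresponding part of $A^0$. Put
$$W_b=d^{-1/2}(A_b-\mathbb EA_b),\qquad W'=\sum_bW_b,\qquad\Sigma'=\mathbb EW'^2.$$
By (3.1), the rows of $\Sigma'$ have $\ell_1$ norm at most $\Lambda-2$.

**Lemma A.1.** With $C$ depending only on $K$ and $\chi$:

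(a) $\mathbb P(B_s'\ne B_s^0)\le2K\rho\chi^g$ for kept $s$;

(b) $\mathbb E\|W-W'\|_\square\le Cg^{-1/4}n+o(n)$;

(c) $|n^{-1}\operatorname{tr}\Sigma'^{1/2}-\kappa|\le Cg^{-1/2}$.

*Proof.* Part (a) holds because the replacement does not change $\mathbb E_gB_s^0$.

For (b), regard each copy as part of the first innovation of its segment. Then $B_s'$ is causal and satisfies (A). At most $2N/g$ positions are not kept. So Lemma 3.1(a) applies to $V_s=B_s^0-B_s'$ with $\epsilon=C/g$.

For (c), note that $\Sigma_{jk}=d^{-1}\sum_i\operatorname{Cov}(A^0_{ji},A^0_{ik})$. The matrix $\Sigma'$ is the same sum restricted to pairs of kept positions in a common segment. An omitted pair either contains a position that is not kept, or consists of positions more than $g$ apart. By (3.1), $\|\Sigma-\Sigma'\|_1\le Cn/g$. Now use (A.2). ∎

## B Proof of Proposition 5.1

We use the following result [3, Theorem 2.1]. Let $H=H_0+\sum_iy_iH_i$, with $H_i$ symmetric $n\times n$ matrices and $y_i$ independent standard Gaussians. Let $\sigma^2=\|\sum_{i\ge1}H_i^2\|$, and let $v^2$ be the operator norm of the covariance matrix of the entries of $H$. With probability at least $1-e^{-t^2}$, the spectrum of $H$ lies within
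$$C\{(v\sigma)^{1/2}(\log n)^{3/4}+vt\}$$
of the spectrum of $H_{\rm free}=H_0\otimes1+\sum_iH_i\otimes s_i$, where $(s_i)$ is a free semicircular family.

**Lemma B.1.** Fix $g$ and $a\ge1$. Let $V$ be the sum of the $W_b$ over a deterministic set of segments. Let $X$ be deterministic with $a^{-1}I\preceq X\preceq aI$, and put $Z=X^{-1}+\mathbb E[VXV]$. Then, uniformly in these choices,
$$\mathbb E\max_{P\in\mathcal P}\langle V-Z,P\rangle\le o(n).$$

*Proof.* Let $V^*=\sum_iy_iH_i$ be the centred Gaussian matrix with the covariance of $V$, and take $H_0=-Z$. Realize $s_i=l_i+l_i^*$ by creation operators, so that $l_i^*l_j=\delta_{ij}$. Put $\mathcal U=\sum_iH_i\otimes l_i$. Then
$$0\preceq(X^{1/2}\mathcal U-X^{-1/2})^*(X^{1/2}\mathcal U-X^{-1/2})=Z\otimes1-\mathcal U-\mathcal U^*=-H_{\rm free}.$$
This is the easy half of Lehner's formula. By (3.1), $\sigma^2\le\Lambda$ and $v^2\le2\Lambda/n$. The quoted theorem therefore gives $\mathbb E\lambda_{\max}(V^*-Z)_+=o(1)$.

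Let $T$ be an integer and let $\mathcal V=\{j/T:j\in\mathbb Z,\ |j|\le T^2\}$. Given $P\in\mathcal P$, draw $y\sim\mathcal N(0,P)$ and round each $y_i$ to the nearest point of $\mathcal V$. The mean squared rounding error is at most $C/T^2$, so (2.1) gives
$$\max_{P\in\mathcal P}\langle V-Z,P\rangle\le\max_{u\in\mathcal V^n}u^T(V-Z)u+C\|V-Z\|_\square/T.\tag{B.1}$$
By (A.1) and $\|Z\|\le a(1+\Lambda)$, we have $\mathbb E\|V-Z\|_\square\le Cn$.

Put
$$f(V)=\alpha^{-1}\log\sum_{u\in\mathcal V^n}\exp\{\alpha\,u^T(V-Z)u\}.$$
This exceeds the maximum in (B.1) by between $0$ and $n\alpha^{-1}\log|\mathcal V|$. Its third derivative in a direction $Q$ is at most $8\alpha^2T^6\|Q\|_1^3$ in absolute value.

Replace the $W_b$ one at a time by Gaussian matrices with the same covariance. The terms of first and second order cancel in expectation. The sum of $\mathbb E\|W_b\|_1^3$ over $b$ is at most $C_gnd^{-1/2}$, and so is its Gaussian counterpart. Taking $\alpha=d^{1/6}$ gives
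$$\mathbb E\max_{u\in\mathcal V^n}u^T(V-Z)u\le T^2n\,\mathbb E\lambda_{\max}(V^*-Z)_++C_{g,T}\,nd^{-1/6}=o(n).$$
Since $T$ is arbitrary, (B.1) proves the lemma. ∎

**Proof of Proposition 5.1.** Approximating $(y+\epsilon')^{-1/2}$ and $(y+\epsilon')^{1/2}$ for small $\epsilon'$, choose polynomials $p$ and $q$ such that on $[0,\Lambda]$,
$$p>0,\qquad q\ge1/p,\qquad q(y)+yp(y)\le2\sqrt y+\epsilon/4.\tag{B.2}$$
Below, $C$ may depend on $p$ and $q$, but not on $g$.

*Step 1: an empirical version of $\Sigma$.* Select each segment independently with probability $1/m$, and let $\iota_b$ indicate selection. Put $\hat\Sigma_0=(m/d)\sum_b\iota_bA_b^2$. Its mean is
$$\Sigma^+=d^{-1}\sum_b\mathbb EA_b^2=\Sigma'+d^{-1}\sum_b(\mathbb EA_b)^2.$$
The last term has row sums at most $m\rho=o(1)$, so $\Sigma^+$ has row sums at most $\Lambda-1$.

The summands of $\hat\Sigma_0$ are independent and entrywise nonnegative, with row sums at most $m^3/d$. So each entry and each row sum has variance at most $m^3/d$ times its mean. Hence $\mathbb E\|\hat\Sigma_0-\Sigma^+\|_F^2=o(n)$, and each row sum exceeds $\Lambda$ with probability $o(1)$.

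Obtain $\hat\Sigma$ by setting those rows, and the matching columns, to zero. Then $\hat\Sigma\succeq0$, its row sums are at most $\Lambda$, and
$$\mathbb E\|\hat\Sigma-\Sigma^+\|_F^2+\mathbb E\|\hat\Sigma-\Sigma'\|_F^2=o(n).\tag{B.3}$$
Put $X=p(\hat\Sigma)$.

*Step 2: a certificate.* Let $\mathcal F$ be generated by the $\iota_b$ and the selected $A_b$. Define
$$V=\sum_b(1-\iota_b)W_b,\qquad Q=d^{-1}\sum_b(1-\iota_b)A_bXA_b,\qquad Z^*=q(\hat\Sigma)+Q.$$
Since $X\succ0$, we have $\bar Q:=\mathbb E[Q\mid\mathcal F]\succeq\mathbb E[VXV\mid\mathcal F]$. Also $q(\hat\Sigma)\succeq X^{-1}$. Therefore
$$W-Z^*\preceq(W-W')+(W'-V)+\big(V-X^{-1}-\mathbb E[VXV\mid\mathcal F]\big)+(\bar Q-Q).$$
We bound the four terms in turn.

- The first is controlled by Lemma A.1(b).
- The second is $\sum_b\iota_bW_b$. By (3.1) and (A.1), its expected $\|\cdot\|_\square$ norm is at most $Cm^{-1/2}n+o(n)$.
- The third is controlled by Lemma B.1, conditionally on $\mathcal F$.
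- In the fourth, the summands of $Q$ are independent given $\mathcal F$. Each has $\|\cdot\|_1$ norm at most $Cm^2/d$ and is nonzero with probability at most $m\rho$. So (A.1) gives $\mathbb E\|\bar Q-Q\|_\square=o(n)$.

By (2.1), it follows that
$$\mathbb E\max_{P\in\mathcal P}\langle W-Z^*,P\rangle\le Cg^{-1/4}n+o(n).\tag{B.4}$$
Next, $\operatorname{tr}\bar Q\le\operatorname{tr}(X\Sigma^+)$. Combining (B.2), (B.3), (A.2) and Lemma A.1(c) gives
$$\mathbb E\operatorname{tr}Z^*\le(2\kappa+\epsilon/4+Cg^{-1/2})n+o(n).\tag{B.5}$$

*Step 3: the certificate as a sum of walks.* The matrix $\hat\Sigma$ is a sum of two-step walks of weight $m/d$, each using edges of a single selected segment. Any edge lies on at most $4m$ of them.

Concatenation writes $\hat\Sigma^k$ as a sum of weighted walks of length $2k$. The row and column sums of $\hat\Sigma$ are at most $\Lambda$, so every load is at most $4k\Lambda^{k-1}m^2/d$. Thus $X$ and $q(\hat\Sigma)$ are sums of weighted walks, with length zero allowed, whose loads are at most $Cm^2/d$. The walks starting at any one node have total absolute weight at most $C$.

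The walks of $Q$ arise from those of $X$ by adding one edge at each end, both from the same unselected segment, and dividing the weight by $d$. Those having a given edge as first or last edge have total absolute weight at most $Cm/d$.

Call an edge of $\sum_bA_b$ *bad* if it is not in $G^0$. By Lemmas A.1(a) and 3.1(b), the expected number of bad edges is at most $Knd\chi^g+Cn$.

First delete the walks of $Q$ whose first or last edge is bad. Each walk of $X$ then has at most $2dm$ surviving extensions, because $G^0$ has maximum degree at most $2d$. So all loads in $Z^*$ are now at most $Cm^3/d$. Next delete all remaining walks that use a bad edge. The total absolute weight deleted in the two rounds, say $\mathcal D$, satisfies
$$\mathbb E\mathcal D\le Cm^3\chi^gn+o(n).$$

The surviving walks with distinct endpoints define $z^*\in\mathcal Z(G^0)$, with $M=Cm^3$ and $R=2\max(\deg p,\deg q)+2$. Every $P\in\mathcal P$ has unit diagonal and entries bounded by one, so
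$$\langle Z^*,P\rangle\le\operatorname{tr}Z^*+\langle Z(z^*),P\rangle+\mathcal D.$$

*Step 4: conclusion.* Use $z^*$ in the definition of $\Gamma_{G^0}$. By (B.4), (B.5) and Lemma 4.1(a),
$$\mathbb EJ_0\le2\kappa+\frac\epsilon4+C(g^{-1/4}+g^6\chi^g)+\frac{M\log(1+M\Theta)}{\beta_0\log d}+o(1).$$
Choose $g$ so that the third term is at most $\epsilon/4$. This fixes $M$. Then $\beta_0=8MR/\epsilon$ makes the fourth term at most $\epsilon/4$ for large $d$. ∎

## C Proof of Proposition 5.2

We build $F$ from non-backtracking polynomials with matrix coefficients. Related constructions for independent edges appear in [10].

Fix $g$ and $\delta\in(0,1)$. Let $\Xi$ be a symmetric matrix with zero diagonal and independent entries $\pm n^{-1/2}$, independent of everything else. Put $\tilde W=W'+\sqrt\delta\,\Xi$. Entries of $\tilde W$ in different segments are independent, and
$$\mathbb E|\tilde W_{ij}|^p\le C_p\,n^{-1}d^{1-p/2},\qquad p\ge2.\tag{C.1}$$
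Write $\Phi(D)=\mathbb E[\tilde WD\tilde W]$. The matrix $\tilde\Sigma=\Phi(I)=\Sigma'+\delta(1-1/n)I$ has spectrum in $[\delta/2,\Lambda]$.

Call a deterministic matrix *tame* if the $\ell_1$ norms of its rows and columns are bounded independently of $n$ and $d$. Sums and products of tame matrices are tame. So is $\Phi(D)$ for tame $D$, since each entry of $\tilde W$ is correlated with at most $2m$ entries, with covariances $O(1/n)$.

For tame $D_0,\dots,D_k$, define the *Wick product* $[D_0,\dots,D_k]$ of degree $k$ as follows. Start from the word $D_0\tilde WD_1\cdots\tilde WD_k$. For a set of disjoint pairs of consecutive factors $\tilde W$, replace each corresponding $\tilde WD_t\tilde W$ by $-\Phi(D_t)$. Sum over all such sets, including the empty one.

Separating the sets that contain the pair at the junction gives, for $k,l\ge1$,
$$\begin{aligned}[D_0,\dots,D_k][D_0',\dots,D_l']={}&[D_0,\dots,D_{k-1},D_kD_0',D_1',\dots,D_l']\\&+[D_0,\dots,D_{k-1}]\,\Phi(D_kD_0')\,[D_1',\dots,D_l'].\end{aligned}\tag{C.2}$$
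By induction, every fixed polynomial in $\tilde W$ and tame matrices equals a tame matrix, its *constant term*, plus a bounded number of Wick products of positive degree.

**Lemma C.1.** If $Q$ is a Wick product of degree $k\ge1$, then $\max_i\mathbb E\sum_jQ_{ij}^4\le Cd^{-1/2}$.

*Proof.* Write each of the four factors $Q_{ij}$ as a sum over paths from $i$ to $j$, in which $D$-steps and $\tilde W$-steps alternate. The moment–cumulant formula gives a sum over partitions of the $4k$ $\tilde W$-steps.

Partitions with a singleton contribute zero. A factor $\Phi(D_t)$ is exactly the contribution of a class formed by two consecutive $\tilde W$-steps of one path. By inclusion–exclusion, the definition of $Q$ therefore cancels every partition that has such a class.

A class of size $p$ contributes zero unless its entries lie in one segment. In that case its cumulant is at most $Cn^{-1}d^{1-p/2}$ in absolute value, by (C.1) and Hölder's inequality.

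Take absolute values and sum over the visited nodes in order, path by path, with the first path determining $j$. Call the first step of a class an *opening*.

- An opening has at most $n$ choices, which cancels the factor $n^{-1}$ of its class.
- Any other $\tilde W$-step stays in a segment already determined, and has at most $m$ choices.
- A $D$-step has bounded total weight.

So a partition contributes at most $C\prod d^{1-p/2}$, the product being over its classes. This is $O(d^{-1/2})$ unless all classes are pairs.

Now consider a pairing. Call an opening *constrained* if either of the following holds: the next $\tilde W$-step of its path is not an opening, or it is the last $\tilde W$-step of path 2, 3 or 4.

In the first case, that next step belongs to a class opened earlier, because consecutive pairs have been cancelled. In the second case, the path must end at $j$. In both cases, the $D$-step after the opening must end in a set of at most $2m$ nodes determined by earlier choices. The columns of that $D$ have bounded $\ell_1$ norm. So the opening and the $D$-step together have total weight $O(1)$ instead of $O(n)$, and the pairing contributes $O(1/n)$.

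Finally, every pairing has a constrained opening. There are $2k$ openings, and path 1 contains at most $k$ of them. So some later path contains an opening, and the last opening of that path is constrained. ∎

**Proof of Proposition 5.2.** Fix $\epsilon'\in(0,1)$. Choose a polynomial $p$, positive on $[\delta/2,\Lambda]$, with $1-\epsilon'\le yp(y)^2\le1$ there. Then $X=p(\tilde\Sigma)$ is tame and positive definite.

The map $\Psi(D)=X\Phi(D)X$ preserves the semidefinite order, and $\Psi(I)=X\tilde\Sigma X$. Hence
$$(1-\epsilon')^kI\preceq\Psi^k(I)\preceq I.\tag{C.3}$$
Let $F^{(k)}=[X,\dots,X,I]$ have degree $k$, with $F^{(0)}=I$. Put $a_k=1-k/r$ and $F_*=\sum_{k<r}a_kF^{(k)}$. We compute three constant terms.

First, the constant term of $F_*$ is $I$.

Second, by (C.2), the constant term of $F^{(k)}F^{(l)T}$ is $\Psi^k(I)$ if $k=l$ and zero otherwise. So $F_*F_*^T$ has constant term $\Omega=\sum_ka_k^2\Psi^k(I)$, and
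$$(1-\epsilon')^r\nu I\preceq\Omega\preceq\nu I.$$

Third, (C.2) gives $\tilde WF^{(k)}=[I,X,\dots,X,I]+\Phi(X)F^{(k-1)}$, where the bracket has degree $k+1$ and $F^{(-1)}=0$. Thus the constant term of $\tilde WF^{(k)}F^{(l)T}$ is $\Phi(\Psi^k(I))X$ if $l=k+1$. It is $\Phi(X)\Psi^{k-1}(I)$ if $l=k-1$, and zero otherwise.

We have $\operatorname{tr}\Phi(X)=\operatorname{tr}(X\tilde\Sigma)\ge(1-\epsilon')\operatorname{tr}\tilde\Sigma^{1/2}$. By (C.3), for $k,l<r$ both nonzero constant terms have trace at least $(1-\epsilon')^r\operatorname{tr}\tilde\Sigma^{1/2}$. Also
$$2\sum_{k<r}a_ka_{k+1}=2\nu-a_0^2-\sum_{k<r}(a_k-a_{k+1})^2=2\nu-1-1/r.$$
Lemma C.1 now gives
$$\mathbb E\langle\tilde W,F_*F_*^T\rangle\ge(1-\epsilon')^r(2\nu-1-1/r)\operatorname{tr}\tilde\Sigma^{1/2}-o(n).\tag{C.4}$$

Let $\Pi$ be the diagonal projection onto the rows of $F_*$ with squared norm at most $\nu+\epsilon'$. Define
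$$F=(\nu+\epsilon')^{-1/2}\,\Pi F_*.$$
Its rows have norm at most one. Lemma C.1 gives, uniformly in $i$,
$$\mathbb E\max_j|(F_*F_*^T-\Omega)_{ij}|^4=o(1),\qquad\mathbb E|(F_*)_{ii}-1|^4=o(1).$$
In particular $\mathbb E\|I-\Pi\|_F^2=o(n)$. For $\epsilon'$ small, (a) follows. So does (c), because the off-diagonal entries of $\Omega$ are at most $r\epsilon'\nu$ in absolute value.

For (b), put $H=F_*F_*^T$. Hölder's inequality for Schatten norms gives
$$|\langle\tilde W,H-\Pi H\Pi\rangle|\le2\|I-\Pi\|_F\|\tilde W\|_{S_4}\|H\|_{S_4}.$$
By Lemma C.1, $\mathbb E\operatorname{tr}\tilde W^4$ and $\mathbb E\operatorname{tr}H^4$ are $O(n)$. So the right side has expectation $o(n)$.

Next, $\operatorname{tr}\tilde\Sigma^{1/2}\ge n(\kappa-Cg^{-1/2})$ by Lemma A.1(c). Finally, (2.1), (A.1) and Lemma A.1(b) give
$$\mathbb E|\langle W-\tilde W,FF^T\rangle|\le C(g^{-1/4}+\sqrt\delta)n+o(n).$$
In these last two bounds $C$ depends only on $K$ and $\chi$. Take $g$ large and $\delta,\epsilon'$ small, and then $d_0$ large. Then (C.4) gives (b). ∎

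## D Proof of Results in Section 6

**Proof of Proposition 6.1.** Here $\operatorname{Cov}(B_s^0,B_t^0)=\rho(1-\rho)\chi^{|s-t|}$. Pairs of positions in different rows of the upper triangle contribute $O(1)$ to $\|\Sigma\|_1$ in total, since each of the row boundaries contributes $O(\rho/d)$. Pairs in the same row contribute
$$(1-\rho)\,\frac{\min(j,k)-1}n\,\chi^{|j-k|}$$
to $\Sigma_{jk}$ for $j\ne k$. The diagonal entries are $1-o(1)$.

By (A.2), at an arbitrarily small cost in $\kappa$, we may cut $\Sigma$ into diagonal blocks of large fixed size and freeze $u=\min(j,k)/n$ in each. Each block is then Toeplitz with symbol $1-u+uP_\chi(t)$, where $P_\chi$ is the Poisson kernel. Szegő's theorem gives the formula.

The symbol has mean one and is not constant, so the integral is below one. Its square root lies between $\sqrt{1-u}$ and $\sqrt{1-u}+\sqrt{P_\chi}$. Since $\int\sqrt{P_\chi}\to0$ as $\chi\to1$, the limit is $2/3$. ∎

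**Proof of Proposition 6.2.** Let $J$ be the $\ell\times\ell$ matrix of ones. Then $\|\Sigma-I\otimes J\|=o(1)$, which gives the value of $\kappa$.

Up to $O(d^{-1/2})$ in operator norm, $W=\ell^{-1/2}\bar W\otimes J$. Here $\bar W$ is the centred and normalized adjacency matrix of an Erdős–Rényi graph on the $n/\ell$ groups. Its spectral distribution tends to the semicircle law, and its norm tends to $2$ by [23].

So $\|W\|\to y_0=2\sqrt\ell$. The limiting spectral law of $W$ has mass $1-1/\ell$ at zero and mass $1/\ell$ on a semicircle of radius $y_0$. Its Stieltjes transform $f$ satisfies, for $y>y_0$,
$$f(y)\le f(y_0)=\frac{\ell+1}{2\ell^{3/2}}<\frac1\lambda.$$

Given $\xi$, the matrix $Y-S/n-W$ is a sum of independent centred terms of norm $O(d^{-1/2})$, with matrix variance $O(d^{-1/2})$. The matrix Bernstein inequality gives $\|Y-W-\lambda xx^T/n\|\to0$ in probability.

As $x$ is independent of $W$, we have $n^{-1}x^T(y-W)^{-1}x\to f(y)$. The rank-one resolvent formula then shows that $y-Y\succ0$ with probability tending to one, and that
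$$n^{-1}x^T(y-Y)^{-1}x\to\frac{f(y)}{1-\lambda f(y)}\le C,$$
with $C$ independent of $y$. By interlacing, the $k$th eigenvalue of $Y$ tends to $y_0$. Hence $\langle v_k,x\rangle^2/n\le C(y-y_0)+o_{\mathbb P}(1)$. Let $y\downarrow y_0$. ∎

**Proof of Proposition 6.3.** Let $\sigma_I$ be the label of the first node of group $I$. Reveal $x_i\sigma_I$ for all $i\in I$ and all $I$. The $\sigma_I$ remain i.i.d. uniform, and edges within groups carry no information about them.

The edges between $I$ and $J$ are determined by four independent Bernoulli variables. Two have mean $\rho(1+\lambda\sigma_I\sigma_J/\sqrt d)$ and two have mean $\rho(1-\lambda\sigma_I\sigma_J/\sqrt d)$. Reveal all four. They form a symmetric channel with input $\sigma_I\sigma_J$. Call its two output laws $P_+$ and $P_-$.

For such channels, Abbe and Boix-Adserà [1, Theorem 3.6] bound $\mathbb E\{\mathbb E[\sigma_I\sigma_J\mid\text{all outputs}]^2\}$ by the probability that $I$ and $J$ are connected in a bond percolation. In that percolation each pair is open independently with probability
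$$\frac12\sum\frac{(P_+-P_-)^2}{P_++P_-}\le\sum\big(\sqrt{P_+}-\sqrt{P_-}\big)^2\le\frac{8\lambda^2}n.$$
The last step uses subadditivity of the squared Hellinger distance over the four coordinates.

There are $n/\ell$ groups and $8\lambda^2<\ell$, so counting paths shows that the connection probability is $O(1/n)$. Therefore
$$\mathbb E(\langle\hat x,x\rangle/n)^2\le n^{-2}\sum_{i,j}\mathbb E\big|\mathbb E[x_ix_j\mid A]\big|=O(n^{-1/2}).\qquad∎$$

## References

1. E. Abbe and E. Boix-Adserà. An information-percolation bound for spin synchronization on general graphs. *Ann. Appl. Probab.* 30, 2020. Theorem numbering as in arXiv:1806.03227.
2. E. Abbe and C. Sandon. Proof of the achievability conjectures for the general stochastic block model. *Comm. Pure Appl. Math.* 71, 2018.
3. A. S. Bandeira, M. T. Boedihardjo and R. van Handel. Matrix concentration inequalities and free probability. *Invent. Math.* 234, 2023. Theorem numbering as in arXiv:2108.06312.
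4. A. S. Bandeira, G. Cipolloni, D. Schröder and R. van Handel. Matrix concentration inequalities and free probability II. arXiv:2406.11453, 2024.
5. J. Banks, S. Mohanty and P. Raghavendra. Local statistics, semidefinite programming, and community detection. *SODA*, 2021.
6. C. Bordenave, M. Lelarge and L. Massoulié. Nonbacktracking spectrum of random graphs. *Ann. Probab.* 46, 2018.
7. M. Bożejko, B. Kümmerer and R. Speicher. q-Gaussian processes: non-commutative and classical aspects. *Comm. Math. Phys.* 185, 1997.
8. A. Decelle, F. Krzakala, C. Moore and L. Zdeborová. Asymptotic analysis of the stochastic block model for modular networks and its algorithmic applications. *Phys. Rev. E* 84, 2011.
9. J. Ding, T. d'Orsi, R. Nasser and D. Steurer. Robust recovery for stochastic block models. *FOCS*, 2021.
10. Z. Fan and A. Montanari. How well do local algorithms solve semidefinite programs? *STOC*, 2017.
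11. M. Fernandez V, L. Stephan and Y. Zhu. Achieving the Kesten–Stigum bound in the non-uniform hypergraph stochastic block model. arXiv:2604.20907, 2026.
12. O. Guédon and R. Vershynin. Community detection in sparse networks via Grothendieck's inequality. *Probab. Theory Related Fields* 165, 2016.
13. D. Kunisky. Lehner's operator norm formulas, semidefinite programming, and spiked matrix models. arXiv:2606.14687, 2026.
14. F. Lehner. Computing norms of free operators with matrix coefficients. *Amer. J. Math.* 121, 1999.
15. L. Massoulié. Community detection thresholds and the weak Ramanujan property. *STOC*, 2014.
16. S. Mohanty, P. Raghavendra and D. X. Wu. Robust recovery for stochastic block models, simplified and generalized. *STOC*, 2024.
17. A. Moitra, W. Perry and A. S. Wein. How robust are reconstruction thresholds for community detection? *STOC*, 2016.
18. A. Montanari and S. Sen. Semidefinite programs on sparse random graphs and their application to community detection. *STOC*, 2016.
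19. E. Mossel, J. Neeman and A. Sly. Reconstruction and estimation in the planted partition model. *Probab. Theory Related Fields* 162, 2015.
20. E. Mossel, J. Neeman and A. Sly. A proof of the block model threshold conjecture. *Combinatorica* 38, 2018.
21. Yu. Nesterov. Semidefinite relaxation and nonconvex quadratic optimization. *Optim. Methods Softw.* 9, 1998.
22. A. Saade, F. Krzakala and L. Zdeborová. Spectral clustering of graphs with the Bethe Hessian. *NeurIPS*, 2014.
23. V. H. Vu. Spectral norm of random matrices. *Combinatorica* 27, 2007.
24. W. B. Wu. Nonlinear system theory: another look at dependence. *Proc. Natl. Acad. Sci. USA* 102, 2005.
25. W. Wu, S. Olhede and P. Wolfe. Tractably modelling dependence in networks beyond exchangeability. arXiv:2007.14365, 2020.
26. Y. Yuan and A. Qu. Community detection with dependent connectivity. *Ann. Statist.* 49, 2021.
27. Y. Zhang and M. Mondelli. Matrix denoising with doubly heteroscedastic noise: fundamental limits and optimal spectral methods. *NeurIPS*, 2024.
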